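\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Eqref}[1]{Eq.~\eqref{#1}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cO}{{\cal O}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\allowdisplaybreaks

\begin{document}

\title{Low-temperature correction to the Heisenberg-Euler Lagrangian\\ at all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strong-field behavior of the $T^4$ correction to the Heisenberg-Euler Lagrangian at every loop order, accounting for all diagrams.
First we show that its one-particle irreducible part is exactly the pressure of an ideal photon gas whose light cones follow from the all-loop Lagrangian at zero temperature. This yields the complete three-loop correction in an arbitrary constant field.
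We then turn to strong magnetic fields, $b=eB/m^2\gg1$. The three-loop term grows as $b\ln^2b$, and we obtain it including the single logarithm and the constant. At $\ell\geq4$ loops the growth is $b^{\ell-2}$, with coefficients that we give explicitly. Hence irreducible diagrams dominate over the previously resummed tadpole chains, which scale as $b\ln^{\ell-2}b$.
Finally, we sum the leading terms of all loop orders. This gives the complete correction of order $\alpha$ at any fixed value of $\alpha b$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Vacuum fluctuations of electrons and positrons (mass $m$, charge $e$) add nonlinear terms to the Maxwell Lagrangian of a constant field $F^{\mu\nu}$. These form the Heisenberg-Euler Lagrangian $\cL_{\rm HE}$ of quantum electrodynamics (QED) \cite{HE,Schwinger}. At fixed $eF^{\mu\nu}$ its $\ell$-loop part is proportional to $\alpha^{\ell-1}$, where $\alpha=e^2/(4\pi)$. From two loops on it contains both one-particle irreducible (1PI) \cite{Ritus} and one-particle reducible (1PR) \cite{GK} diagrams.
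We use Heaviside-Lorentz units with $c=\hbar=k_{\rm B}=1$, the metric $(-,+,+,+)$ and on-shell renormalization. The field enters through $\cF=(\vec B^2-\vec E^2)/2$, $\cG=-\vec B\cdot\vec E$ and its energy density $\cU=(\vec B^2+\vec E^2)/2$ in the rest frame of the heat bath.

At temperatures $T\ll m$ only photons are thermally excited. Gies \cite{Gies} found that the leading thermal correction therefore appears at two loops,
\begin{equation}
 \cL_{\rm HE}^{2\text{-loop},T}=\frac{\pi^2}{45}\,T^4\,\cU\,\bigl(\partial_\cF^2+\partial_\cG^2\bigr)\cL_{\rm HE}^{1\text{-loop}}+\cO(T^6)\,. \label{eq:known}
\end{equation}
In a strong magnetic field, $b=eB/m^2\gg1$, this tends to $\pi T^4\alpha b/270$.
Karbstein \cite{K26} recently gave a short real-time derivation of \Eqref{eq:known} and dressed it with chains of tadpoles. At $\ell\geq3$ loops these contribute
\begin{equation}
 \Delta\cL_{\rm HE}^{\ell\text{-loop},T}\simeq\frac{\pi}{540}\,T^4\,\alpha b\,\Bigl(\frac{\alpha}{3\pi}\ln b\Bigr)^{\ell-2}\,. \label{eq:chains}
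\end{equation}
Reference~\cite{K26} did not treat the higher-loop 1PI diagrams, and left open which diagrams dominate.

Two further lines of work are closely related.
Niau Akmansoy and Medeiros \cite{AM} computed the pressure of an ideal photon gas in a general nonlinear electrodynamics, neglecting photon self-interactions. They recovered the weak-field limit of \Eqref{eq:known}, predicted a weak-field three-loop term, and asked whether it follows from thermal QED.
Radiative corrections in strong magnetic fields have mainly been studied for the electron mass. It acquires a double logarithm at one loop \cite{Jancovici} and a term linear in $b$ at two loops \cite{LS}, and vacuum polarization reduces the double logarithm to a single one for $\alpha b\gg1$; see \cite{GS,KMO} and references therein. Higher orders of the polarization operator were considered in the two-dimensional approximation in \cite{LLS}. The same mechanisms will reappear below.

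Here we settle the questions raised in \cite{K26,AM}.
In Sec.~\ref{sec:all} we show that the ideal-gas formula gives the exact 1PI contribution $\sim T^4$, and in Sec.~\ref{sec:three} we extract the complete three-loop term.
Sections~\ref{sec:count} and \ref{sec:rings} supply the zero-temperature input needed in strong magnetic fields.
Our main results, Eqs.~\eqref{eq:main}--\eqref{eq:ellloop}, follow in Sec.~\ref{sec:resum}, and we conclude in Sec.~\ref{sec:concls}.

We work to all orders of perturbation theory, using Euclidean power counting and the expansion by regions \cite{regions}. The coefficient of $T^4$ is always extracted before the strong-field limit is taken. Fields that create pairs admit no true equilibrium. For them we follow \cite{Gies,K26} in thermalizing only the photons, and our expressions are defined by continuation from Euclidean fields.

\section{Results}

We write $\cL=\sum_{\ell\geq1}\cL^{(\ell)}$ for the sum of all 1PI loop diagrams at $T=0$, and denote its derivatives by subscripts, as in $\cL_\cF=\partial\cL/\partial\cF$.
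The thermal part of the Heisenberg-Euler Lagrangian is $\cL_{\rm HE}^T=\cL_{\rm 1PI}^T+\cL_{\rm 1PR}^T$. We omit its field-independent part, and from now on also terms of order $T^6$.

\subsection{Low-temperature correction at all loop orders}\label{sec:all}

We use the imaginary-time formalism. Integrating out the fermions produces photon vertices that are analytic for momenta much smaller than $m$, and independent of $T$ up to exponentially small terms.
In a given region of a diagram, each photon line carries a momentum either of order $T$ or at least of order $m$. For lines of the second kind the Matsubara sums can be replaced by integrals, and the subdiagrams they form can be expanded in the small momenta. This is the usual construction of a low-energy effective theory; see \cite{KR} for the zero-field case.

By gauge invariance the effective Lagrangian is a local function of the fluctuating field strength $f^{\mu\nu}$. Its coefficients depend on $F^{\mu\nu}$ but not on $T$, so we can fix them at $T=0$. There, and for constant $f$, all loops of the effective theory are scaleless and vanish in dimensional regularization. The part without derivatives of $f$ is therefore the exact function $-\cF+\cL$, evaluated at $F+f$. The term linear in $f$ generates the tadpoles, which we restore below.

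We include the entire term quadratic in $f$ and free of further derivatives in the propagator. Then $T$ is the only scale in the loops, and a vacuum diagram with vertices of dimension $d_i$ scales as $T^{4+\sum_i(d_i-4)}$.
An operator $f\partial f$ of dimension five would need a coefficient of odd rank, which cannot be built from $F^{\mu\nu}$, $g^{\mu\nu}$ and $\epsilon^{\mu\nu\rho\sigma}$. All other vertices have $d_i\geq6$, and cubic vertices come in pairs. Thus dispersion first contributes at order $T^6$, and photon self-interactions at order $T^8$. At order $T^4$ the Gaussian integral is exact.

To evaluate it we define
\begin{equation}
 Z=1-\cL_\cF\,,\quad
 H=\begin{pmatrix}\cL_{\cF\cF}&\cL_{\cF\cG}\\ \cL_{\cF\cG}&\cL_{\cG\cG}\end{pmatrix},\quad
 N=\begin{pmatrix}\cF&\cG\\ \cG&-\cF\end{pmatrix},\quad
 Q=(Z-HN)^{-1}H\,. \label{eq:defs}
\end{equation}
With $v^1_\mu=(kF)_\mu$, $v^2_\mu=(k\,{}^\star\!F)_\mu$ and a gauge-fixing term $Zk_\mu k_\nu$, the quadratic kernel is \cite{KS}
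\begin{equation}
 K_{\mu\nu}=Zk^2g_{\mu\nu}-v^i_\mu H_{ij}v^j_\nu\,.
\end{equation}
Let $\Theta^{\mu\nu}=F^{\mu\rho}F^\nu{}_\rho-\cF g^{\mu\nu}$ be the Maxwell energy-momentum tensor. Then $v^i\cdot v^j=(k\Theta k)\,\delta^{ij}+k^2N^{ij}$, and hence
\begin{equation}
 \det K^\mu{}_\nu=(Zk^2)^2\,\det(Z-HN)\prod_\pm\bigl(k^2-Q_\pm\,k\Theta k\bigr)\,,
\end{equation}
where $Q_\pm$ are the eigenvalues of $Q$. The ghosts cancel the factor $(k^2)^2$, and constant factors do not contribute to the thermal part. What remains are the two birefringent modes of \cite{BB}, with inverse metrics $G=1-Q_\pm\Theta$.

The tensor $\Theta$ is traceless, with $\Theta^2=\cF^2+\cG^2$ and $\Theta^{00}=\cU$. It follows that $\sqrt{\det G}=1-Q_\pm^2(\cF^2+\cG^2)$ and $(G^{-1})_{44}=(1-Q_\pm\cU)/\sqrt{\det G}$. After Poisson summation each mode contributes
\begin{equation}
 \sum_{n=1}^\infty\int_0^\infty\frac{\dd s}{s}\,\frac{\ee^{-n^2(G^{-1})_{44}/(4sT^2)}}{(4\pi s)^2\sqrt{\det G}}=\frac{\pi^2}{90}\,\frac{T^4}{\sqrt{\det G}\,[(G^{-1})_{44}]^2}\,.
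\end{equation}
The sum of all 1PI diagrams is therefore
\begin{equation}
 \cL_{\rm 1PI}^T=\frac{\pi^2}{90}\,T^4\,{\rm tr}\biggl[\frac{1-(\cF^2+\cG^2)\,Q^2}{(1-\cU Q)^2}-1\biggr]\,. \label{eq:master}
\end{equation}
As a formula for an ideal gas, this is equivalent to Eq.~(9) of \cite{AM}. The argument above adds that it holds in full QED, provided that $\cL$ is the all-loop 1PI Lagrangian. The term linear in $Q$ reproduces \Eqref{eq:known}.

For a purely magnetic (upper sign) or purely electric (lower sign) field we have $\cU=\pm\cF$ and $\cL_{\cF\cG}=0$, such that
\begin{equation}
 \cL_{\rm 1PI}^T=\frac{\pi^2}{90}\,T^4\biggl[\Bigl(1+\frac{2\cF\cL_{\cG\cG}}{Z}\Bigr)^{\pm1}+\Bigl(1-\frac{2\cF\cL_{\cF\cF}}{Z}\Bigr)^{\mp1}-2\biggr]\,. \label{eq:pure}
\end{equation}
In the magnetic case $\cL_{\cG\cG}$ appears only linearly. This will be important, because it is the largest derivative in strong fields.

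We now restore the tadpoles. The lines connecting 1PI parts receive no thermal correction \cite{K26}, so at order $T^4$ exactly one 1PI part of each diagram is thermal. The zero-temperature trees attached to it sum up to the mean field $\delta F$ induced by the vacuum current. Solving Maxwell's equations for this field gives
\begin{equation}
 \cL_{\rm HE}^T(F)=\cL_{\rm 1PI}^T(F+\delta F)\,,\qquad
 \delta F={\cal P}\bigl(\cL_\cF\,F+\cL_\cG\,{}^\star\!F\bigr)\big|_{F\to F+\delta F}\,, \label{eq:tad}
\end{equation}
with the projector $({\cal P}X)_{\mu\nu}=(k_\mu k^\rho X_{\rho\nu}-k_\nu k^\rho X_{\rho\mu})/k^2$.
In constant fields the tadpole momenta $k$ tend to zero, and their directions are averaged over \cite{GK,K26}. We need only two properties of this prescription: ${\cal P}$ is bounded, and a single line gives ${\cal P}\to1/2$.

\subsection{The complete three-loop correction}\label{sec:three}

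Let $H_\ell$ be the matrix $H$ formed from $\cL^{(\ell)}$. Through second order we have $Q=H_1+H_2+\cL^{(1)}_\cF H_1+H_1NH_1$, and \Eqref{eq:master} yields
\begin{multline}
 \cL_{\rm 1PI}^{3\text{-loop},T}=\frac{\pi^2}{90}\,T^4\Bigl\{2\,\cU\,{\rm tr}\bigl[H_2+\cL_\cF^{(1)}H_1+NH_1^2\bigr]\\
 +\bigl(3\,\cU^2-\cF^2-\cG^2\bigr)\,{\rm tr}\,H_1^2\Bigr\}\,. \label{eq:3PI}
\end{multline}
The 1PR part is the variation of \Eqref{eq:known} under $\delta F=(\cL^{(1)}_\cF F+\cL^{(1)}_\cG\,{}^\star\!F)/2$. Since $\cU$ is invariant under duality rotations, it reads
\begin{equation}
 \cL_{\rm 1PR}^{3\text{-loop},T}=\frac{\pi^2}{45}\,T^4\,\cU\Bigl[\cL_\cF^{(1)}\bigl(1+\cF\partial_\cF+\cG\partial_\cG\bigr)+\cL_\cG^{(1)}\bigl(\cG\partial_\cF-\cF\partial_\cG\bigr)\Bigr]{\rm tr}\,H_1\,. \label{eq:3PR}
\end{equation}
Both $\cL^{(1)}$ and $\cL^{(2)}$ are known for arbitrary constant fields \cite{HE,Ritus}, so these two equations determine the three-loop term completely.

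In weak fields $\cL^{(2)}\simeq\frac{\alpha^3}{\pi m^4}\bigl(\frac{64}{81}\cF^2+\frac{263}{162}\cG^2\bigr)$ \cite{Ritus}, and only ${\rm tr}\,H_2$ contributes at leading order:
\begin{equation}
 \cL_{\rm HE}^{3\text{-loop},T}\simeq\frac{391\pi}{3645}\,\alpha^3\,\frac{T^4}{m^4}\,\cU\,.
\end{equation}
The associated energy density is three times this expression, which confirms the prediction in Eq.~(17) of \cite{AM}.

\subsection{Power counting in strong magnetic fields}\label{sec:count}

We now specialize to a purely magnetic field and introduce
\begin{equation}
 \kappa=\frac{\alpha b}{3\pi}\,,\qquad \lambda=\ln(2b)-\gamma\,,
\end{equation}
where $\gamma$ is Euler's constant. Up to terms that vanish for $b\to\infty$, the one-loop Lagrangian gives \cite{Gies,K26,Ritus}
\begin{equation}
 \cL_\cF^{(1)}=\frac{\alpha}{3\pi}(\lambda+c_1)\,,\qquad
 B^2\cL^{(1)}_{\cF\cF}=\frac{\alpha}{3\pi}\,,\qquad
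 B^2\cL^{(1)}_{\cG\cG}=\kappa+\frac{\alpha}{3\pi}\,c_1\,, \label{eq:oneloop}
\end{equation}
with $c_1=\gamma+12\zeta'(-1)-\frac12$.
To obtain $\cL_{\cG\cG}$ at higher loops, we add a parallel electric field $E=\varepsilon m^2/e$ and use
\begin{equation}
 \partial_E^2\cL\big|_{E=0}=B^2\cL_{\cG\cG}-\cL_\cF\,. \label{eq:dE}
\end{equation}

The limit $b\to\infty$ is the limit $m\to0$ at fixed $eB$ and $\varepsilon$, so powers of $b$ are infrared singularities.
Consider a Euclidean 1PI diagram with $V$ fermion loops and $\ell-1\geq1$ photon lines.
Each Dirac propagator is a sum of two-dimensional propagators with squared masses $m^2+2neB$. The vertices are smooth functions of $k_\perp/\sqrt{eB}$, and each fermion loop conserves the transverse momentum of the photons attached to it.
Only two kinds of lines can become singular: fermions in the lowest Landau level (LLL) with longitudinal momentum $P_\parallel\sim m$, and photons with $k_\parallel\sim k_\perp\sim m$. We call these soft. In a given region all other lines are hard and shrink to points. Powers of $\ln b$ are disregarded in the counting.

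(i) Suppose that the hard photons join the fermion loops into $V'\leq V$ clusters, and that there are $I$ soft photons. These carry $I-V'+1$ independent transverse momenta. The corresponding integrations and the $I$ propagators together scale as $m^{2-2V'}$.

(ii) To count the longitudinal integrations, contract the soft photon lines as well. This discards a factor $m^2$ for each contracted loop. What remains is a two-dimensional vacuum graph of soft LLL lines. If its vertices have $2n_v$ legs, it scales as $m^{2+\sum_v(n_v-2)}$, so only two-leg vertices could lower the power.
Such a vertex cannot contain soft photons without containing a contracted loop, because the diagram is 1PI. It therefore either supplies a factor $m^2$ or is a hard self-energy. A hard self-energy vanishes at $m=P_\parallel=0$ by chiral symmetry and longitudinal rotation invariance, and thus supplies the missing factor $m$. If there are soft photons but no soft fermions, there is at least one contracted loop. In all cases the longitudinal integrations give at least $m^2$.

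A region with soft lines is thus at most of order $m^{4-2V'}(eB)^{V'}$ times a function of $\varepsilon$. The purely hard region is $(eB)^2$ times a power series in $m^2/(eB)$ and $E^2/B^2$. Counterterms add powers of $\alpha$ and logarithms without increasing $V$. At $E=0$ the diagram therefore obeys
\begin{equation}
 \cL^{(\ell)}=\alpha^{\ell-1}m^4\,\cO\bigl(b^{\max(V,2)}\bigr)\,,\qquad
 \partial_E^2\cL^{(\ell)}=\alpha^{\ell}\,\cO\bigl(b^{V}\bigr)\,. \label{eq:bounds}
\end{equation}
In a 1PI diagram at least two photon lines end on every fermion loop. Hence $V\leq\ell-1$, with equality only for the ring of $\ell-1$ one-loop polarization tensors.

It is now natural to count powers of $\alpha$ at fixed $\kappa$. From here on, $\cO(\alpha^n)$ denotes terms $\alpha^jb^i$ with $j-i\geq n$, from any loop order and with any power of $\ln b$.
According to Eqs.~\eqref{eq:dE} and \eqref{eq:bounds}, the higher-loop contributions to $Z$ and $B^2\cL_{\cF\cF}$ are $\cO(\alpha^2)$. So are all higher-loop contributions to $B^2\cL_{\cG\cG}$ except those of the rings. Equation~\eqref{eq:pure} then becomes
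\begin{equation}
 \cL_{\rm 1PI}^T=\frac{\pi^2}{90}\,T^4\Bigl[\kappa+\frac{\alpha}{3\pi}(1+c_1)+\kappa\cL_\cF^{(1)}+\partial_E^2\cL_{\rm rings}+\cO(\alpha^2)\Bigr]\,. \label{eq:1PIcount}
\end{equation}

The same counting controls all 1PR diagrams. The first iteration of \Eqref{eq:tad} gives $\delta F=\cL_\cF^{(1)}{\cal P}F=\cO(\alpha)B$. This does not change $\cG$ at first order for any direction of $k$, since $v^1\cdot v^2=0$ in a purely magnetic field. The induced value of $\cG/B^2$ is thus $\cO(\alpha^2)$.
Consequently $\cL_\cG\sim\kappa\cG/B^2$ is also $\cO(\alpha^2)$, and further iterations change $\delta F/B$ only at this order.
The enhanced dependence of $\cL^T_{\rm 1PI}$ on $\cG$ is through $\varepsilon^2\sim(b\,\cG/B^2)^2=\cO(\alpha^2)$.
Only the single tadpole of \Eqref{eq:3PR} survives, and we obtain
\begin{equation}
 \cL_{\rm 1PR}^T=\frac{\pi^2}{90}\,T^4\Bigl[\frac12\,\kappa\cL_\cF^{(1)}+\cO(\alpha^2)\Bigr]\,. \label{eq:1PRcount}
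\end{equation}
Its logarithm agrees with \Eqref{eq:chains} for $\ell=3$. It remains to evaluate the rings.

\subsection{Ring diagrams}\label{sec:rings}

Let $x=k_\parallel^2/m^2$ and $y=k_\perp^2/m^2$ be Euclidean momenta. The LLL part of the polarization tensor is $\frac{eB}{2\pi}\ee^{-y/2b}$ times that of two-dimensional QED in the field $E$. At fixed $x$, $y$ and $\varepsilon$, the other Landau levels are suppressed by $1/b$; see \cite{BS} for the full tensor.

Up to a phase, the two-dimensional propagator over a distance $r$ is \cite{Schwinger}
\begin{equation}
 \int_0^\infty\frac{\dd s}{4\pi s}\,\frac{z}{\sinh z}\,\ee^{-s-\frac{z\coth z}{4s}m^2r^2}\Bigl[m\,\ee^{\ii z\gamma_3\gamma_4}+\text{terms linear in }\gamma_a\Bigr]\,,\qquad z=\ii\varepsilon s\,,
\end{equation}
with $a\in\{3,4\}$. Because $\gamma_a\gamma_b\gamma_a=0$ in two dimensions, the terms linear in $\gamma_a$ add only a constant to the trace of the polarization tensor. Gauge invariance fixes this constant, as the tensor must vanish at $k_\parallel=0$.
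We assign proper times $\xi s$ and $(1-\xi)s$ to the two lines and perform the Gaussian integral over $r$. The result is
\begin{align}
 \Pi_{ab}&=\Bigl(\delta_{ab}-\frac{k_ak_b}{k_\parallel^2}\Bigr)\,6\kappa m^2\,\ee^{-y/2b}\,h\,,\nonumber\\
 h&=1-\int_0^\infty\!\dd s\int_0^1\!\dd\xi\,\frac{z\cosh[(1-2\xi)z]}{\sinh z}\exp\Bigl\{-s-xs\,\frac{\sinh(\xi z)\sinh[(1-\xi)z]}{z\sinh z}\Bigr\}\,.
\end{align}
With $w=\xi(1-\xi)$, the prefactor in the integrand is $1+(\frac13-2w)z^2+\ldots$, and the fraction in the exponent is $w-\frac13w^2z^2+\ldots$\,. Hence $6h=x\,p(x)+4\varepsilon^2\rho(x)+\cO(\varepsilon^4)$, where
\begin{equation}
 p=\int_0^1\dd\xi\,\frac{6w}{1+xw}\,,\qquad
 \rho=\int_0^1\dd\xi\,\biggl[\frac{1-6w}{(1+xw)^3}+\frac{3xw^2}{(1+xw)^4}\biggr]\,. \label{eq:prho}
\end{equation}
As a check, $h/x\propto1+\frac45\varepsilon^2$ for $x\to0$, as required by the term linear in $B$ in $\partial_E^2\cL^{(1)}$.

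The integrals $J_n=\int_0^1\dd\xi\,(1+xw)^{-n}$ satisfy $n(x+4)J_{n+1}=2+(4n-2)J_n$, with $J_1=\theta/\sinh\theta$ for $x=4\sinh^2(\theta/2)$. This leads to the closed forms
\begin{equation}
 p(x)=\frac6x\Bigl(1-\frac{\theta}{\sinh\theta}\Bigr)\,,\qquad
 \rho(x)=\frac{x^2+10x-6+(4x+6)\,p(x)}{(x+4)^3}\,. \label{eq:closed}
\end{equation}
From $1-x/4\leq p\leq1$ it follows that $\rho>0$ for $x>0$. For large $x$ we have $p\simeq6/x$ and $\rho\simeq1/x$.
We also need the Mellin transform of $\rho$. Integrating \Eqref{eq:prho} first over $x$ and then over $\xi$ gives, for $0<{\rm Re}\,\sigma<1$,
\begin{equation}
 \tilde\rho(\sigma)=\int_0^\infty\!\dd x\,\frac{\rho(x)}{x^{\sigma}}=\frac{\Gamma(\sigma)\Gamma(1+\sigma)\Gamma(3+\sigma)\Gamma(2-\sigma)}{2\,\Gamma(2+2\sigma)}=\frac1\sigma-\frac32+2\sigma+\ldots\,. \label{eq:mellin}
\end{equation}

The rings built from LLL lines sum to
\begin{equation}
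 \cL_{\rm LLL}=-\frac{m^4}{32\pi^2}\int_0^\infty\!\dd x\int_0^\infty\!\dd y\,\ln\Bigl(1+\frac{6\kappa\,\ee^{-y/2b}\,h}{x+y}\Bigr)\,, \label{eq:ringsum}
\end{equation}
and therefore
\begin{equation}
 \partial_E^2\cL_{\rm LLL}\big|_{E=0}=-\frac{\alpha}{\pi}\,\kappa\int_0^\infty\!\dd x\,\rho(x)\int_0^\infty\!\dd y\,\frac{\ee^{-y/2b}}{x+y+\kappa\,x\,p(x)\,\ee^{-y/2b}}\,. \label{eq:ringE}
\end{equation}

A ring with two or more fermion loops attains the bound \eqref{eq:bounds} only for $V'=V$, which requires its photons to be soft. We may then keep only the LLL and set $\ee^{-y/2b}\to1$. All integrals remain convergent, and these rings contribute $\frac{\alpha}{\pi}\kappa\,\Phi(\kappa)$, where
\begin{equation}
 \Phi(\kappa)=\int_0^\infty\!\dd x\,\rho(x)\ln\bigl[1+\kappa\,p(x)\bigr]=\sum_{n=1}^\infty\frac{(-1)^{n+1}}{n}\,R_n\,\kappa^n\,,\qquad R_n=\int_0^\infty\!\dd x\,\rho\,p^n\,. \label{eq:Phi}
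\end{equation}
All $R_n$ are finite and positive. The series converges for $\kappa<1$, and the integral continues it to all $\kappa>0$.

The first coefficient can be given in closed form. Let $A_{n,k}=\int_0^\infty\dd x\,p^n(x+4)^{-k}$, so that $R_1=A_{1,1}+2A_{1,2}-30A_{1,3}+4A_{2,2}-10A_{2,3}$.
Using $x(x+4)p'=6-2(x+3)p$ and integrating the derivative of $x\,p^n(x+4)^{-k}$, we find
\begin{equation}
 (4k+2n)A_{n,k+1}=(2n+k-1)A_{n,k}-6nA_{n-1,k+1}\qquad(n+k>1)\,.
\end{equation}
This reduces $R_1$ to $(21-A_{2,0})/16$. In the variable $\theta$, integration by parts and $\int_0^\infty\dd\theta\,\theta^2/\sinh\theta=\frac72\zeta(3)$ give $A_{2,0}=\frac{63}{4}\zeta(3)-\frac{27}{2}$. Thus
\begin{equation}
 R_1=\frac{138-63\,\zeta(3)}{64}\simeq0.973\,. \label{eq:R1}
\end{equation}

The ring with a single fermion loop is $\cL^{(2)}$. Here hard photons and higher Landau levels contribute at leading power, and we distinguish three cases.

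If both fermion lines are in the LLL, the contribution is $-\frac\alpha\pi\kappa$ times
\begin{align}
 \int_0^\infty\!\dd x\,\rho(x)\int_0^\infty\!\dd y\,\frac{\ee^{-y/2b}}{x+y}
 &=\int_{\frac12-\ii\infty}^{\frac12+\ii\infty}\frac{\dd\sigma}{2\pi\ii}\,(2b)^\sigma\,\Gamma(\sigma)^2\,\Gamma(1-\sigma)\,\tilde\rho(\sigma)\nonumber\\
 &\simeq\frac12\lambda^2-\frac32\lambda+2+\frac{\pi^2}{4}\,. \label{eq:LL}
\end{align}
The last expression is the residue at $\sigma=0$. The next pole lies at $\sigma=-1$ and is suppressed by $1/b$.

If neither line is in the LLL, there is no term proportional to $b$.

If exactly one line is in the LLL, a term proportional to $b$ arises when that line is soft. The rest of the diagram then acts on it as a hard self-energy.
A photon connects the lowest orbital to the $n$th with weight $u^n\ee^{-u}/n!$, where $u=k_\perp^2/(2eB)$. Longitudinal Dirac matrices preserve the spin, and transverse ones flip it. In Feynman gauge the self-energy added to $\ii\slashed P+m$ is therefore
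\begin{equation}
 \Sigma=2e^2\!\int\!\frac{\dd^4k}{(2\pi)^4}\frac1{k^2}\sum_{n=0}^\infty\frac{u^n\ee^{-u}}{n!}\biggl[\frac{m}{q^2+m^2+2neB}+\frac{m+\ii\slashed q}{q^2+m^2+2(n+1)eB}\biggr]\,, \label{eq:Sigma}
\end{equation}
with $q=P_\parallel-k_\parallel$. The first fraction at $n=0$ is already contained in \Eqref{eq:LL} and must be omitted. We expand the remainder to first order in $m$ and $P_\parallel$; its dependence on $E$ is suppressed by $1/b$.
A term proportional to $\ii\slashed P+m$ cancels the soft propagator and leaves a scaleless integral. Only the value at $\ii\slashed P=-m$ matters.

We regulate the photon with a Pauli-Villars mass $\Lambda$, for which the mass counterterm is $\delta m=\frac{3\alpha m}{4\pi}\bigl(\ln\frac{\Lambda^2}{m^2}+\frac12\bigr)$. Let $s$ and $t$ be the electron and photon proper times in units of $1/(2eB)$, and let $a=1-\ee^{-s}$. The renormalized mass shift $m\Delta$ is then given by
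\begin{equation}
 \delta m+m\Delta=\frac{\alpha m}{2\pi}\int_0^\infty\!\dd s\int_0^\infty\!\dd t\,\frac{1-\ee^{-t\Lambda^2/2eB}}{s+t}\biggl[\frac1{t+a}-\frac1{t+1}+\frac{s\,\ee^{-s}}{(s+t)(t+a)}\biggr]\,.
\end{equation}
For $\Lambda\to\infty$, a narrow strip $s<s_0$ contributes $\frac32\bigl[\ln\frac{s_0\Lambda^2}{2eB}+\gamma\bigr]-\frac12$ to the double integral. Outside this strip the regulator can be dropped, and the integral over $t$ is elementary. We obtain
\begin{gather}
 \Delta=\frac{\alpha}{4\pi}\Bigl[-3\ln(2b)-\frac52+2C\Bigr]\,,\nonumber\\
 C=\int_0^\infty\!\dd s\,\biggl\{\frac{\ln(s/a)}{s-a}-\frac{\ln s}{s-1}+\frac{\ee^{-s}}{s-a}\Bigl[\frac{s\ln(s/a)}{s-a}-1\Bigr]-\frac{3\,\ee^{-s}}{2s}\biggr\}\,. \label{eq:C}
\end{gather}
The integral converges, and a coarse quadrature by hand gives $C\approx-0.50$.

Since $\kappa\propto m^{-2}$, the mass shift contributes $-2\kappa\Delta$. Together with \Eqref{eq:LL} this yields
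\begin{equation}
 B^2\cL_{\cG\cG}^{(2)}\simeq\partial_E^2\cL^{(2)}\simeq-\frac{\alpha}{2\pi}\,\kappa\Bigl[\lambda^2-6\lambda+\frac32+\frac{\pi^2}{2}-3\gamma+2C\Bigr]\,. \label{eq:L2GG}
\end{equation}

Equation~\eqref{eq:L2GG} disagrees with Eq.~(37) of \cite{GK} (arXiv version of September 2017), which implies $B^2\cL^{(2)}_{\cG\cG}\simeq-\frac{\alpha}{2\pi}\kappa$ without any logarithm.
The double logarithm in \Eqref{eq:LL} stems from the range $1\ll x\ll b$ of a positive integrand, and it can be checked independently.
The term omitted from \Eqref{eq:Sigma} equals $\frac{\alpha m}{4\pi}(\lambda^2+{\rm const})$ on shell. Adding $m\Delta$ reproduces Jancovici's mass shift $\frac{\alpha m}{4\pi}[(\lambda-\frac32)^2+{\rm const}]$ \cite{Jancovici}. Inserting this shifted mass into $\kappa$ gives precisely the leading term of \Eqref{eq:L2GG}.

In passing, we note that at $E=0$ the rings \eqref{eq:ringsum} also dominate $\cL^{(\ell)}$ itself for $\ell\geq4$, where they grow as $b^{\ell-1}$. The logarithmic scaling of $\cL^{(\ell)}/B^2$ used in \cite{Ritus,K19} assumes a massless limit, and therefore could not have replaced \Eqref{eq:bounds}.

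\subsection{Strong-field limit at every loop order and its resummation}\label{sec:resum}

We insert Eqs.~\eqref{eq:oneloop}, \eqref{eq:Phi} and \eqref{eq:L2GG} into the sum of Eqs.~\eqref{eq:1PIcount} and \eqref{eq:1PRcount}. In a strong magnetic field the complete $T^4$ correction is
\begin{equation}
 \boxed{\;\cL_{\rm HE}^T=\frac{\pi^2}{90}\,T^4\biggl\{\kappa+\frac{\alpha}{\pi}\Bigl[\frac{1+c_1}{3}-\frac{\kappa}{2}\bigl(\lambda^2-7\lambda+c\bigr)+\kappa\,\Phi(\kappa)\Bigr]+\cO(\alpha^2)\biggr\}\;} \label{eq:main}
\end{equation}
with $\Phi$ given by Eqs.~\eqref{eq:closed} and \eqref{eq:Phi}, and
\begin{equation*}
 c=2+\frac{\pi^2}{2}-4\gamma-12\zeta'(-1)+2C\approx5.6\,.
\end{equation*}
The first two terms in \Eqref{eq:main} are the two-loop result of \cite{Gies,K26}. The others give the leading behavior of the sum of all diagrams at each higher loop order:
\begin{align}
 \cL_{\rm HE}^{3\text{-loop},T}&\simeq-\frac{1}{540}\,T^4\,\alpha^2\,b\,\bigl(\lambda^2-7\lambda+c\bigr)\,, \label{eq:3loop}\\
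 \cL_{\rm HE}^{\ell\text{-loop},T}&\simeq(-1)^\ell\,\frac{\pi}{90}\,T^4\,\alpha\,\frac{R_{\ell-3}}{\ell-3}\Bigl(\frac{\alpha b}{3\pi}\Bigr)^{\ell-2}\qquad\text{for}\quad\ell\geq4\,. \label{eq:ellloop}
\end{align}
The corrections to both are suppressed by $1/b$, up to logarithms. In particular, \Eqref{eq:R1} gives
\begin{equation}
 \cL_{\rm HE}^{4\text{-loop},T}\simeq\frac{46-21\,\zeta(3)}{17280\,\pi}\,T^4\,\alpha^3\,b^2\,.
\end{equation}

Because $R_n>0$, none of the coefficients in \Eqref{eq:ellloop} vanishes. The 1PI sector thus dominates at every order $\ell\geq3$. At three loops it exceeds \Eqref{eq:chains} by one power of $\ln b$ and has the opposite sign. At $\ell\geq4$ loops it exceeds \Eqref{eq:chains} by a factor of order $b^{\ell-3}/\ln^{\ell-2}b$.

The loop expansion of \Eqref{eq:main} ceases to converge at $\kappa=1$, that is, at $b=3\pi/\alpha\approx1.3\times10^3$. The resummed expression remains regular there.
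For $\kappa\gg1$ we may replace $p$ by $6/x$ in \Eqref{eq:Phi}. The error is bounded by the finite constant $\int_0^\infty\dd x\,\rho\,|\ln(xp/6)|$. The Mellin transform of $\ln(1+1/x)$ is $\pi/(\sigma\sin\pi\sigma)$, so \Eqref{eq:mellin} implies
\begin{equation}
 \Phi(\kappa)=\frac12\ln^2(6\kappa)-\frac32\ln(6\kappa)+\cO(\kappa^0)\,.
\end{equation}
Since $\ln(6\kappa)=\lambda+\gamma-\ln(\pi/\alpha)$, the double logarithm of the field cancels in \Eqref{eq:main}, just as it does for the electron mass \cite{GS,KMO}. We are left with
\begin{equation}
 \cL_{\rm HE}^T\simeq\frac{\pi}{270}\,T^4\,\alpha b\,\Bigl[1-\frac{\alpha}{\pi}\Bigl(\ln\frac{\pi}{\alpha}-\gamma-2\Bigr)\ln b+\ldots\Bigr]\,, \label{eq:large}
\end{equation}
where the dots stand for terms of order $\alpha$ that do not grow with $b$, and for higher orders.
The coefficient of $\frac{\alpha}{\pi}\ln b$ is about $-3.49$. The tadpole chains \eqref{eq:chains} alone would give $+1/6$.

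Finally, we formally continue to a purely electric field by setting $\kappa=-\ii\alpha eE/(3\pi m^2)$. The lower signs in \Eqref{eq:pure} then give
\begin{equation}
 \cL_{\rm HE}^T=-\frac{\pi^2}{90}\,T^4\Bigl[\frac{\kappa}{1+\kappa}+\cO(\alpha)\Bigr]\,.
\end{equation}
The $\ell$-loop term is now $\frac{\pi^2}{90}T^4(-\kappa)^{\ell-1}$ at leading power, and the linear growth found at two loops saturates. The magnetic and electric results are related by continuation and a change of sign at two loops and for the tadpole chains \cite{K26}, but this relation does not extend to the full theory.

\section{Conclusions}\label{sec:concls}

We have shown that the 1PI part of the $T^4$ correction to the Heisenberg-Euler Lagrangian is fixed, at all loop orders, by the first and second derivatives of the 1PI Lagrangian at zero temperature. This establishes the ideal-gas formula of \cite{AM} in QED and provides the complete three-loop term for arbitrary constant fields.

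For strong magnetic fields we determined the leading behavior of the sum of all diagrams at every loop order. It is governed by 1PI diagrams, and grows as $b\ln^2b$ at three loops and as $b^{\ell-2}$ at $\ell\geq4$ loops. The expansion parameter is therefore $\alpha b$ rather than $\alpha\ln b$. Equation~\eqref{eq:main} sums these contributions, and shows that the two-loop result stays accurate up to relative corrections of order $\alpha$ times logarithms even for $\alpha b\gtrsim1$.

We have not resummed the logarithms that accompany higher powers of $\alpha$ at fixed $\alpha b$, so \Eqref{eq:main} is quantitative only while $\alpha\ln^2b/\pi\ll1$.
The considerations of Sec.~\ref{sec:all} apply equally to scalar QED. The strong-field results do not, because they rely on a lowest Landau level whose energy is independent of $B$.

\end{document}
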